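\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\toP}{\overset{P}{\longrightarrow}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\Ham}{Ham}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}
\title{Universally consistent and rate optimal estimation of the kernel function of a stable moving average}
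\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $\al$-stable moving average, $0<\al<2$, is observed on a grid with mesh $\Delta$ up to time $T$. We give an estimator without tuning parameters which is weakly consistent in $L^\al$, up to the unavoidable sign and shift, for every kernel function. The index $\al$ may be unknown and the integrator may be skewed. The only conditions are $\Delta\to0$ and $T\to\infty$, and both are necessary. For symmetric integrators and $\beta$-H\"older kernels decaying like $|t|^{-a}$, we prove that the minimax rate of estimation of the normalized kernel in $L^2$ is $\Delta^\beta+T^{-\frac1\al(1-\frac1{2a})}$, for all $\beta>0$ and $a>1/\al$.
\end{abstract}

\section{Inverse problem}\label{sect.Intro}

Let $\Lambda$ be an $\al$-stable random measure on $\R$, $0<\al<2$, with Lebesgue control measure and constant skewness intensity. We want to recover the kernel $f\neq0$ of the moving average
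\begin{equation}\label{eq:X}
X(t)=\int_\R f(t-s)\,\Lambda(ds),\quad t\in\R.
\end{equation}
By a \emph{kernel} we mean any Borel function for which this integral exists. Thus $f\in L^\al(\R)$, and also $f\log|f|\in L^1(\R)$ if $\al=1$ and $\Lambda$ is skewed, see \cite[Chapter 3]{ST}. The data are $X(t_k)$, $t_k=k\Delta_n$, $k=1,\dots,n$. The sampling scheme is assumed to satisfy
\begin{equation}\label{eq:S}
\Delta=\Delta_n\to0,\qquad T=T_n=n\Delta_n\to\infty,\qquad n\to\infty.
\end{equation}

This problem was posed by Kampf, Shevchenko and Spodarev \cite{KSS}. Building on \cite{KM}, they estimated $g=f/\norm f_2$ from a smoothed self-normalized periodogram and proved weak consistency in $L^2$. In their theorems $\Lambda$ is symmetric ($S\al S$) with known $\al$. The kernel is positive semidefinite, uniformly continuous and $O(|t|^{-a})$ with $a>\max\{2,1/\al\}$, and the tuning sequences are tied to its modulus of continuity. A periodogram carries no information on the phase of the Fourier transform of $f$, so non-symmetric kernels were left open. We know of no later nonparametric result which removes these restrictions.

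Causal kernels were estimated in \cite{BFK} for square integrable $\Lambda$, with consistency shown for CARMA models. For parametric families of kernels and $S\al S$ integrators, Ljungdahl and Podolskij \cite{LP} obtained asymptotically normal minimum contrast estimators. The rate $n^{-1/\al}$ is known for the coefficients of stable autoregressions \cite{ACD}.

Our starting point is a result of Rootz\'en \cite{Roo}: under regularity conditions on $f$, the path of $X$ near a high exceedance looks like a multiple of a translate of $f$. This single big jump principle has been used to estimate shape functions of moving maxima processes \cite{EMOS,Mei} and to analyze noncausal time series \cite{GLR}. We show that it solves the inverse problem for all kernels (Theorem \ref{T:cons}). Combined with an alignment of several peaks, it also gives the optimal rate of convergence (Theorem \ref{T:rate}).

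Section \ref{sect.ExU} explains what can be identified and shows that \eqref{eq:S} is necessary. The estimators are defined in Section \ref{sect.Est}, and the results are stated in Section \ref{sect.Main}. Section \ref{sect:Sum} lists what remains open. Appendix A contains the proofs of the theorems, and Appendix B three lemmata used there.

\section{Uniqueness of the solution and the sampling scheme}\label{sect.ExU}

For $S\al S$ integrators, the law of $X$ determines $f$ exactly up to sign and shift \cite{Kan,Ros}. We therefore measure errors by
\[
\dist_p(f_1,f_2)=\inf_{\sigma=\pm1,\ \tau\in\R}\norm{f_1-\sigma f_2(\cdot+\tau)}_p,\quad 0<p\le\infty.
\]
It was observed in \cite[Section 2]{KSS} that a fixed mesh does not suffice to identify $f$. The corresponding question for a bounded horizon was raised there. One example covers both cases.

\begin{proposition}\label{P:nec}
Let $\Lambda$ be $S\al S$. If \eqref{eq:S} fails, then there are compactly supported, Lipschitz, positive semidefinite kernels $f_1,f_2$ with $\dist_p(f_1,f_2)>0$ for all $p$, whose samples have the same law for infinitely many $n$. Hence no estimator is consistent for both.
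\end{proposition}

\begin{proof}
Let $h(t)=(1-|t|/c)_+$ and $b\ge2c>0$. Put $f_1=2h+h(\cdot-b)+h(\cdot+b)$ and $f_2=(2^\al+2)^{1/\al}h$. The Fourier transforms $2(1+\cos b\la)\hat h(\la)$ and $\hat f_2(\la)$ are non-negative, and $f_1$ is not a translate of $\pm f_2$. If $T_n\le T_0$ along a subsequence, take $b>T_0+2c$. The three terms of $f_1$ then integrate $\Lambda$ over disjoint sets, so the sample is $2Y_1+Y_2+Y_3$ with iid $S\al S$ vectors $Y_i$. It has the law of $(2^\al+2)^{1/\al}Y_1$, as required. If $\Delta_n\ge\delta>0$ along a subsequence, take $b=2c<\delta/3$. Then both samples are iid with scale $\norm{f_1}_\al=\norm{f_2}_\al$.
\end{proof}

\section{Estimators}\label{sect.Est}

From now on \eqref{eq:S} holds, and all limits are taken as $n\to\infty$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to one. The letters $C,c$ stand for positive constants which may change from line to line, and $a_n\asymp b_n$ means $cb_n\le a_n\le Cb_n$. If a maximizer is not unique, we take the smallest one. An estimator is set to zero whenever its definition does not make sense.

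\subsection{Arbitrary kernels}

If $\Delta<T^{-1/4}$, keep only every $\lceil T^{-1/4}/\Delta\rceil$-th observation, and use the letters $n,\Delta,T$ for the thinned sample. This preserves \eqref{eq:S}, and for large $n$ it gives $\Delta\ge T^{-1/4}/2$.

Put $\delta=\Delta\lceil1/\Delta\rceil$ and $G=\delta\Z\cap[T/4,3T/4]$. Let $t^*$ maximize $|X|$ over the coarse grid $G$. With $[t]=\Delta\lfloor t/\Delta\rfloor$, read off the path around this peak:
\[
h_n(t)=X(t^*+[t])\,\ind{\{|[t]|\le\sqrt T\}},\quad t\in\R.
\]
To normalize $h_n$, we compare the empirical characteristic function at two points, as in \cite{Press}. Let $u=T^{-1/4}$ and
\[
Q(v)=\frac1n\sum_{k=1}^n\big(1-\cos vX(t_k)\big),\qquad
\tilde\al=\frac{\log\big(Q(u)/Q(u^2)\big)}{\log(1/u)},\qquad
\tilde\sigma=\Big(\frac{Q(u)^2}{Q(u^2)}\Big)^{1/\tilde\al}.
\]
The estimator of the kernel is
\begin{equation}\label{eq:ftilde}
\tilde f=\tilde\sigma\,h_n/\norm{h_n}_{\tilde\al}.
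\end{equation}

\subsection{H\"older kernels}\label{sect.Est2}

Fix $\beta>0$, $a>1/\al$ and $B>0$. Put $r=\lceil\beta\rceil-1$ and $w(t)=(1+|t|)^{-a}$. Let $\F=\F(\beta,a,B)$ be the class of $r$ times differentiable functions $f\ne0$ in $L^2(\R)$ such that
\begin{enumerate}[{(F}1)]
\item $|f^{(j)}(t)|\le B\norm f_2\,w(t)$ for $j=0,\dots,r$ and $t\in\R$;
\item $|f^{(r)}(t)-f^{(r)}(s)|\le B\norm f_2\,w(t)\,|t-s|^{\beta-r}$ for $|t-s|\le1$.
\end{enumerate}
As in \cite{KSS}, the target is $g=f/\norm f_2$. Note that $a>1/2$. By (F1), $\norm f_2^2\le2s\norm f_\infty^2+B^2\norm f_2^2\int_{|t|>s}w^2$ for all $s>0$, so $\norm f_2\asymp\norm f_\infty$ on $\F$. Hence we can fix $R\ge1$ such that $|f(t)|\le\norm f_\infty/4$ for all $|t|\ge R$ and $f\in\F$. Put
\[
L=T^{1/(a\al)},\qquad \rho=L^{1/2-a}=T^{-\frac1\al(1-\frac1{2a})}.
\]
We again discard some data. If $\Delta^\beta<\rho$, keep every $\lfloor\rho^{1/\beta}/\Delta\rfloor$-th observation. Otherwise, shorten the horizon to the value for which $\rho=\Delta^\beta$. This preserves \eqref{eq:S} and changes $\Delta^\beta+\rho$ by a bounded factor. So, after renaming,
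\begin{equation}\label{eq:balance}
\Delta^\beta\asymp\rho.
\end{equation}
Let $K$ be the least odd integer above $\exp\sqrt{\log T}$. Thus $K=T^{o(1)}$, while $K$ outgrows every power of $\log T$. Put
\[
\gamma=\min\{\beta,1/2\},\quad L_1=L^{1-\gamma},\quad m=\lfloor4/\al\rfloor+1,\quad \eta(t)=C_0\,\rho\,w(t)+L^{\gamma/4-a},
\]
where $C_0=C_0(\al,\beta,a,B)$ is a large constant fixed in the proof.

Let $\bar X$ be the continuous function which equals, on $[t_k,t_{k+1}]$, the Lagrange polynomial interpolating $X$ at $t_k,\dots,t_{k+r+1}$. For $i=1,\dots,K$ in turn, let $t_i^*$ maximize $|\bar X|$ over those $t\in[T/4,3T/4]$ with $|t-t_j^*|\ge L$ for all $j<i$. Define the normalized peaks
\[
Y_i(t)=\bar X(t_i^*+t)/|\bar X(t_i^*)|.
\]
An \emph{alignment} is a choice of signs $\sigma_i=\pm1$ and shifts $u_i\in[-R,R]$, $i\le K$. It defines $Z_i=\sigma_iY_i(\cdot+u_i)$ and the pointwise median $Z=\med_{i\le K}Z_i$. We call it \emph{admissible} if
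\begin{enumerate}[{(A}1)]
\item $|Z_i-Z|\le\eta$ on $[-K,K]$ for all $i$;
\item for each integer $|k|\le L_1+1$, we have $|Z_i-Z|\le\eta$ on $[k-1,k+1]$ for all but at most $\sqrt K$ indices $i$.
\end{enumerate}
Take the first admissible alignment in a fixed enumeration of those with rational shifts, and put
\begin{equation}\label{eq:gtilde}
\tilde h(t)=Z(t)\,\ind{\{|t|\le L_1\}}+\med_{i\le2m-1}Z_i(t)\;\ind{\{L_1<|t|\le L\}},\qquad \tilde g=\tilde h/\norm{\tilde h}_2.
\end{equation}

\section{Main results}\label{sect.Main}

The first theorem needs no assumption on the kernel.

\begin{theorem}\label{T:cons}
Let $0<\al<2$, let $\Lambda$ have any constant skewness, let $f\ne0$ be any kernel, and let \eqref{eq:S} hold.
\begin{enumerate}[(i)]
\item $(\tilde\al-\al)\log T\toP0$ and $\tilde\sigma\toP\norm f_\al$.
\item The estimator \eqref{eq:ftilde} satisfies $\dist_\al(\tilde f,f)\toP0$. Moreover, $\dist_p(\tilde f,f)\toP0$ for every $p\in(\al,\infty)$ with $f\in L^p(\R)$, and for $p=\infty$ if $f$ is uniformly continuous.
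\end{enumerate}
\end{theorem}

With Proposition \ref{P:nec}, this shows that for $S\al S$ integrators an estimator which is consistent for all kernels exists if and only if \eqref{eq:S} holds. Causal, discontinuous and unbounded kernels are included, in particular those of all stable CARMA processes.

\begin{remark}
Theorem \ref{T:cons} also holds for moving averages on $\R^d$ observed on $\Delta\{1,\dots,n\}^d$. In the estimator and in the proof, intervals and grids are replaced by their $d$-th Cartesian powers, and distances are taken in the maximum norm. The volume $T$, the jump size $T^{1/\al}$ and the number $T^{3/4}$ of grid points in a window become $T^d$, $T^{d/\al}$ and $T^{3d/4}$.
\end{remark}

The second theorem identifies the minimax rate. We write $P_f$ for the law of the sample.

\begin{theorem}\label{T:rate}
Let $\Lambda$ be $S\al S$, $0<\al<2$, $\beta>0$, $a>1/\al$, and let \eqref{eq:S} hold. Put
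\[
\mathfrak r_n=\Delta_n^\beta+T_n^{-\frac1\al\left(1-\frac1{2a}\right)}.
\]
\begin{enumerate}[(i)]
\item For every $B$, the estimator \eqref{eq:gtilde} satisfies
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\sup_{f\in\F(\beta,a,B)}P_f\big(\dist_2(\tilde g,g)>M\mathfrak r_n\big)=0.
\]
\item There are $B_0,c>0$, depending only on $\al,\beta,a$, such that for $B\ge B_0$
\[
\liminf_{n\to\infty}\ \inf_{g_n}\sup_{f\in\F(\beta,a,B)}P_f\big(\dist_2(g_n,g)\ge c\,\mathfrak r_n\big)\ge\frac14,
\]
where the infimum is taken over all estimators $g_n$.
\end{enumerate}
\end{theorem}

No relation between $\Delta_n$ and $T_n$ is imposed. In particular, no refinement of the grid can improve on the second term of $\mathfrak r_n$.

For the kernels considered in \cite{KSS}, the ambiguity of sign and shift can be removed. For $h\in L^2(\R)$, let $h^\sharp$ be the inverse Fourier transform of $|\hat h|$. If $\hat f\ge0$, then Plancherel's identity gives $\norm{h^\sharp-f}_2\le\dist_2(h,f)$. This proves the following.

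\begin{corollary}\label{C:pd}
Let $f\in L^2(\R)$ and $\hat f\ge0$. In the setting of Theorem \ref{T:cons}, $\norm{\tilde f^\sharp-f}_2\toP0$. In the setting of Theorem \ref{T:rate}, if $f\in\F$, then $\norm{\tilde g^\sharp-g}_2=O_P(\mathfrak r_n)$.
\end{corollary}

\begin{remark}
The error bound in \cite[Remark 4]{KSS} contains the term $W_n^*+W_n^{(2)}T^{-2}$, where $W_n^*$ is the largest smoothing weight and $W_n^{(2)}\ge c(W_n^*)^{-2}$ is the second moment of the weights. This term is at least $cT^{-2/3}$, and the passage to the $L^2$ error of the estimator of $g$ takes a fourth root. So that bound is never better than $T^{-1/6}$. For the triangular, spherical and exponential kernels simulated in \cite{KSS}, Corollary \ref{C:pd} gives $O_P(\Delta+T^{-1/\al+\eps})$ for any prescribed $\eps>0$.
\end{remark}

\section{Summary and open problems}\label{sect:Sum}

Every kernel of a non-Gaussian stable moving average can be estimated consistently, under the weakest possible sampling conditions. On weighted H\"older classes the optimal rate for the normalized kernel is $\mathfrak r_n$.

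Some questions are not answered here. The estimator \eqref{eq:gtilde} uses the parameters $\al,\beta,a,B$ and is not designed for fast computation, so an adaptive and practical version would be useful. We have not determined the optimal rate for the factor $\norm f_2$, nor whether the lower bound persists among positive semidefinite kernels. Finally, our results concern new estimators. They do not decide the conjecture in \cite[Section 6]{KSS} on the periodogram for other infinitely divisible integrators.

\section*{Appendix A: Proofs}

\subsection*{Consistency for arbitrary kernels}

\begin{proof}[Proof of Theorem \ref{T:cons}]\mbox{}

\step{Step 1. Index and scale.} For a kernel $h$, let $Q^h$ be the statistic $Q$ of the moving average with kernel $h$ and the same $\Lambda$. Its marginal law is stable with scale $\norm h_\al$. The argument of its characteristic function is $O(v^\al+v\log(1/v))$ as $v\downarrow0$, and the square of this is $o(v^\al)$. Therefore
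\begin{equation}\label{eq:EQ}
v^{-\al}\,\E Q^h(v)\to\norm h_\al^\al,\quad v\downarrow0.
\end{equation}
Let $v\in\{u,u^2\}$, so that $Tv^\al\to\infty$. Write $f=f_1+f_2$ with $f_1=f\ind{[-s,s]}$. The summands of $Q^{f_1}$ lie in $[0,2]$ and are independent at time lags above $2s$. Hence $\operatorname{Var}Q^{f_1}(v)=O(v^\al/T)$, and $v^{-\al}Q^{f_1}(v)\toP\norm{f_1}_\al^\al$. Since $1-\cos x=2\sin^2(x/2)$ and $|\sin|$ is subadditive, Minkowski's inequality gives
\[
\big|Q^f(v)^{1/2}-Q^{f_1}(v)^{1/2}\big|\le Q^{f_2}(v)^{1/2}.
\]
Apply \eqref{eq:EQ} and Markov's inequality to $Q^{f_2}$, and let $s\to\infty$. We get $v^{-\al}Q(v)\toP\norm f_\al^\al$ for both values of $v$. This implies (i).

\step{Step 2. The peak is close to a big jump.} The jumps of $\Lambda$, with epochs $\tau$ and sizes $x$, form a Poisson process with intensity $d\tau\,\nu(dx)$. Here $\nu$ is $\al$-homogeneous and $\nu(\{|x|>z\})=c_\al z^{-\al}$. For fixed $\theta>0$, call a jump \emph{$\theta$-big} if $\tau\in[0,T]$ and $|x|>\theta T^{1/\al}$. The number of such jumps is Poisson with mean $c_\al\theta^{-\al}$, and their sizes are $O_P(T^{1/\al})$.

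Let $U$ be uniform on $[0,T]$ and independent of $X$. By the Mecke equation \cite[Theorem 4.1]{LaPe}, the expected number of $\theta$-big jumps for which $(\tau,X-xf(\cdot-\tau))$ lies in a given set is $c_\al\theta^{-\al}$ times the probability that $(U,X)$ lies in it. Consequently:
\begin{itemize}
\item[($*$)] a property which holds w.h.p.\ for $(U,X)$ holds w.h.p.\ for the pairs $(\tau,X-xf(\cdot-\tau))$ of all $\theta$-big jumps simultaneously.
\end{itemize}

Fix $\eps>0$. Shifting $f$ does not change the law of $X$. So we may assume that $E=\{s\in[0,1):|f(s)|>c_1\}$ has positive measure $|E|$ for some $c_1>0$. The sets $t-E$, $t\in G$, are disjoint subsets of $[0,T]$ of total measure at least $|E|T/5$. For $b>0$, they contain the epoch of a $(3b/c_1)$-big jump with probability at least $1-\exp(-cb^{-\al})$. For such a jump, $t=\delta\lceil\tau/\delta\rceil$ lies in $G$ and $|xf(t-\tau)|>3bT^{1/\al}$. By ($*$), w.h.p.\ $|X(t)-xf(t-\tau)|\le bT^{1/\al}$. Hence we can fix $b$ such that, for large $n$,
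\begin{equation}\label{eq:maxlow}
P\big(|X(t^*)|>2bT^{1/\al}\big)\ge1-\eps.
\end{equation}

Let $N(t)$ be $X(t)$ minus the terms $xf(t-\tau)$ of all $\theta$-big jumps. The probability that some jump has $|xf(t-\tau)|>z$ is at most $c_\al\norm f_\al^\al z^{-\al}$. So, for fixed $\theta$, the variables $N(t)$ are tight uniformly in $t$ and $n$, and their medians are bounded. A symmetric infinitely divisible variable with L\'evy measure $\mu$ and no Gaussian part exceeds $z$ in modulus with probability at most $\int\min\{1,y^2/z^2\}\,\mu(dy)$. We apply this to the symmetrization of $N(t)$, substitute $T^{1/\al}x$ for $x$, and sum over the at most $T$ points of $G$. For large $n$ this gives
\[
P\Big(\max_G|N|>bT^{1/\al}\Big)\le C\int_\R\int_{|x|\le\theta}\min\Big\{1,\frac{x^2f(s)^2}{b^2}\Big\}\nu(dx)\,ds+\frac C{b^\al}\int_{|s|\ge T/4}|f(s)|^\al ds,
\]
where $C$ depends only on $\al$. The first term tends to zero as $\theta\to0$ by dominated convergence. Fix $\theta$ such that the right-hand side is below $\eps$ for large $n$. Finally,
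\[
\E\sum_{t\in G:\,|t-U|>\sqrt T/2}|f(t-U)|^\al\le\int_{|s|>\sqrt T/2}|f(s)|^\al ds\to0.
\]
By ($*$), the $\theta$-big jumps at distance more than $\sqrt T/2$ from $t^*$ contribute $o_P(T^{1/\al})$ to $X(t^*)$. In view of \eqref{eq:maxlow}, with probability at least $1-3\eps$ for large $n$ there is a $\theta$-big jump $(\tau,x)$ with $|t^*-\tau|\le\sqrt T/2$. We work on this event.

\step{Step 3. The path around the peak.} Let $p\ge\al$ be one of the exponents in (ii), and put $X'=X-xf(\cdot-\tau)$. Since $t^*\in\Delta\Z$, $\Delta\le1$, and the $\ell^p$ norm is at most the $\ell^\al$ norm,
\begin{align*}
\norm{h_n/x-f(\cdot+t^*-\tau)}_p\le{}&C\norm{f([\,\cdot\,]-\tau)-f(\cdot-\tau)}_p+C\norm{f\ind{\{|s|\ge\sqrt T/3\}}}_p\\
&+\frac C{\theta T^{1/\al}}\Big(\sum_{k:\,|k\Delta-\tau|\le2\sqrt T}|X'(k\Delta)|^\al\Big)^{1/\al}.
\end{align*}
The second term tends to zero. By ($*$), we may bound the other two with $(U,X)$ in place of $(\tau,X')$. For $p<\infty$,
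\[
\E\norm{f([\,\cdot\,]-U)-f(\cdot-U)}_p^p=\frac1\Delta\int_0^\Delta\norm{f-f(\cdot+v)}_p^p\,dv\to0,
\]
and for $p=\infty$ we use uniform continuity. The sum has $J\le CT^{3/4}$ terms, each with $P(|X(k\Delta)|^\al>z)\le C/z$. Truncating them at $J^2$ shows that the sum is $O_P(J\log J)=o_P(T)$. Thus
\begin{equation}\label{eq:shape}
\norm{h_n/x-f(\cdot+t^*-\tau)}_p=o_P(1).
\end{equation}

\step{Step 4. Normalization.} The function $h_n$ has at most $CT^{3/4}$ steps, each of width $\Delta\ge T^{-1/4}/2$. Comparing norms in finite dimensions and using (i), we get
\[
\big|\log\big(\norm{h_n}_{\tilde\al}/\norm{h_n}_\al\big)\big|\le C\,|1/\tilde\al-1/\al|\log T=o_P(1).
\]
By \eqref{eq:shape} with $p=\al$, we have $\norm{h_n}_\al/|x|=\norm f_\al+o_P(1)$. Hence $\tilde f=(1+o_P(1))h_n/|x|$. As $\eps$ was arbitrary, (ii) follows from \eqref{eq:shape}.
\end{proof}

\subsection*{The upper bound}

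Here and in Lemma \ref{L:peaks}, constants depend only on $\al,\beta,a,B$, and all asymptotic statements are uniform over $f\in\F$.

\begin{proof}[Proof of Theorem \ref{T:rate}(i)]
The estimator is scale invariant, so let $\norm f_\infty=1$. Then $\norm f_2\asymp1$ and
\begin{equation}\label{eq:hold}
|f(t)|\le Cw(t),\qquad|f(t+v)-f(t)|\le C|v|^\gamma w(t),\quad|v|\le1.
\end{equation}
We assume \eqref{eq:balance}, use the variables $x_i,\eps_i,u_i^\circ,\xi_i(k)$ of Lemma \ref{L:peaks}, and work on the events described there. Note that $\eta\le C\rho$.

\step{Step 1. An admissible alignment exists.} Call $i$ \emph{noisy at $k$} if $\xi_i(k)>L^{\gamma/8}$. By Lemma \ref{L:peaks}(b), the probability that some index is noisy at some $|k|\le K$ is at most $CK^2L^{-\al\gamma/16}\to0$. The probability that more than $\sqrt K$ indices are noisy at the same $k$, for some $|k|\le L+1$, is at most $CL(CKL^{-\al\gamma/16})^{\sqrt K}\to0$. We exclude both events.

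Let $C_0$ be three times the constant in \eqref{eq:peak}. If $i$ is not noisy at $k$, then Lemma \ref{L:peaks}(a,c) gives
\[
|\eps_iY_i(t+u_i^\circ)-f(t)|\le\eta(t)/3,\quad|t-k|\le2R+2.
\]
For the alignment $(\eps_i,u_i^\circ)$, the median $Z$ therefore also lies within $\eta/3$ of $f$ on these intervals. So (A1) and (A2) hold with $2\eta/3$ in place of $\eta$. By continuity, some alignment with rational shifts is admissible.

\step{Step 2. Coarse alignment.} Now let $(\sigma_i,u_i)$ be any admissible alignment. Put $F_i=\sigma_i\eps_if(\cdot+u_i-u_i^\circ)$. Since $|u_i-u_i^\circ|\le2R$, inequality \eqref{eq:peak} gives
\begin{equation}\label{eq:ZF}
|Z_i(t)-F_i(t)|\le C\rho w(t)+C(1+\xi_i(k))/x_i,\quad|t-k|\le1,\ |k|\le L+1.
\end{equation}
The right-hand side is at most $C\eta(t)$ if $i$ is not noisy at $k$. Together with (A1) and (A2), this yields
\begin{align}
|F_i-Z|&\le C\eta\ \text{ on }[-K,K]\text{ for all }i,\label{eq:centre}\\
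|F_i-Z|&\le C\eta\ \text{ on }[k-1,k+1]\text{ for all but at most }2\sqrt K\text{ indices }i,\quad|k|\le L_1+1.\label{eq:most}
\end{align}
Put $F=F_1$ and write $F_i=\pm F(\cdot+z_i)$ with $|z_i|\le4R$. By \eqref{eq:centre}, $\big||F(t+z_i)|-|F(t)|\big|\le C\rho$ on $[-K,K]$. The function $|F|$ equals $1$ somewhere in $[-3R,3R]$ and is at most $1/4$ outside this interval. If $z_i\neq0$, we leave the interval from that point in at most $C/|z_i|$ steps of size $z_i$. Hence $3/4\le C\rho/|z_i|$. Evaluating \eqref{eq:centre} at the same point and using \eqref{eq:hold} excludes the minus sign. Thus
\begin{equation}\label{eq:coarse}
F_i=F(\cdot+z_i),\qquad|z_i|\le C\rho,\quad i\le K.
\end{equation}

\step{Step 3. The median is close to a single translate.} For $\beta<1$ this does not follow from \eqref{eq:coarse}. We use a pigeonhole argument on subset sums, of the kind used to sparsify Cayley graphs \cite[Lemma 4.2]{BKLM}.

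Call $i$ \emph{good at $t$} if $|F_i(s)-Z(s)|\le C_1\eta(t)$ for all $|s-t|\le1/2$. By \eqref{eq:most} and \eqref{eq:hold}, we can fix $C_1$ such that at most $2\sqrt K$ indices fail to be good at any given $t\in[-L_1,L_1]$, and
\begin{equation}\label{eq:tiny}
|F(s+v)-F(s)|\le C_1\eta(t),\quad|s-t|\le1,\ |v|\le\rho^{1/\gamma}.
\end{equation}
Let $M=\lceil\gamma^{-1}\log_2(1/\rho)\rceil=O(\log T)$. We claim that there is an index $i_*$ with
\begin{equation}\label{eq:single}
|F_{i_*}-Z|\le(2M+1)C_1\eta\quad\text{on }[-L_1,L_1].
\end{equation}
Suppose not. Put $i_1=1$. For $j=1,\dots,M$, choose a point $s_j\in[-L_1,L_1]$ at which \eqref{eq:single} fails for the index $i_j$. Then choose $i_{j+1}$ good at all of $s_1,\dots,s_j$, which is possible because $2M\sqrt K<K$. Put $y_j=z_{i_j}-z_{i_{j+1}}=O(\rho)$. For $l<j$, both $i_j$ and $i_{j+1}$ are good at $s_l$, so
\begin{equation}\label{eq:small}
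|F(s+y_j)-F(s)|\le2C_1\eta(s_l),\quad|s-s_l|\le1/4.
\end{equation}
On the other hand, at the point $s_l'=s_l+z_{i_{l+1}}$,
\begin{equation}\label{eq:large}
|F(s_l'+y_l)-F(s_l')|=|F_{i_l}(s_l)-F_{i_{l+1}}(s_l)|>2MC_1\eta(s_l).
\end{equation}
The $2^M$ subset sums of $y_1,\dots,y_M$ lie in an interval of length $CM\rho\le1/2$. Two of them therefore differ by at most $2^{-M}\le\rho^{1/\gamma}$. Let $l$ be the first index at which the two subsets differ. Then
\[
y_l=v+\sum_{j>l}e_jy_j,\qquad e_j\in\{-1,0,1\},\quad|v|\le\rho^{1/\gamma}.
\]
Move from $s_l'$ to $s_l'+y_l$ along these increments. All points visited are within $CM\rho<1/4$ of $s_l$. By \eqref{eq:tiny} and \eqref{eq:small}, $F$ changes by at most $(2M-1)C_1\eta(s_l)$. This contradicts \eqref{eq:large} and proves the claim.

\step{Step 4. The error.} Write $F_*=F_{i_*}$. Using \eqref{eq:centre} for $|t|\le K$ and \eqref{eq:single} for $|t|>K$, we get
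\[
\int_{|t|\le L_1}(\tilde h-F_*)^2dt\le C\rho^2+CM^2\rho^2\big(K^{1-2a}+L^{-\gamma/2}\big)\le C\rho^2.
\]
By \eqref{eq:hold} and \eqref{eq:coarse}, $|F_i-F_*|\le C\rho^\gamma w$ for all $i$. So \eqref{eq:ZF} gives
\[
\int_{L_1<|t|\le L}(\tilde h-F_*)^2dt\le C\rho^{2\gamma}L_1^{1-2a}+\frac C{x_{2m-1}^2}\sum_{|k|\le L+1}\Big(1+\med_{i\le2m-1}\xi_i(k)\Big)^2.
\]
The first term equals $C\rho^2$. By Lemma \ref{L:peaks}(b), each median exceeds $z$ with probability at most $Cz^{-m\al/2}$. As $m\al/2>2$, the medians have bounded second moments. By Lemma \ref{L:peaks}(a), the second term is thus $O_P(L^{1-2a})=O_P(\rho^2)$. Finally, $\int_{|t|>L}F_*^2\,dt\le C\rho^2$. Altogether, $\dist_2(\tilde g,g)\le2\norm{\tilde h-F_*}_2/\norm f_2=O_P(\rho)$.
\end{proof}

\subsection*{The lower bound}

\begin{proof}[Proof of Theorem \ref{T:rate}(ii)]
Here $\Delta,T,L,\rho$ refer to the full sample, and constants depend only on $\al,\beta,a$. It suffices to prove the bound separately for $\Delta^\beta$ (Step 1) and for $\rho$ (Steps 2--5).

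\step{Step 1. Aliasing.} Fix a smooth compactly supported $f_0$ with $\norm{f_0}_2=1$. Put
\[
\varphi(t)=t+\frac{\Delta^{1+\beta}}{2\pi}\sin\frac{2\pi t}\Delta,\qquad f_1=(\varphi')^{1/\al}\,f_0\circ\varphi.
\]
The map $\varphi$ is an increasing diffeomorphism with $\varphi(t+\Delta)=\varphi(t)+\Delta$. A change of variables gives, for all real $c_k$,
\[
\int_\R\Big|\sum_kc_kf_1(t_k+s)\Big|^\al ds=\int_\R\Big|\sum_kc_kf_0(t_k+s)\Big|^\al ds.
\]
Hence $P_{f_1}=P_{f_0}$. The difference $f_1-f_0$ has uniformly bounded support, and its $j$-th derivative is $O(\Delta^{\beta-j})$ for $j\le r+1$. So both kernels belong to $\F(\beta,a,B_0)$ for a large $B_0$. In $L^2$,
\[
f_1=f_0+\al^{-1}\Delta^\beta\cos(2\pi\cdot/\Delta)f_0+o(\Delta^\beta).
\]
Thus the $L^2$ norm of the Fourier transform over $\{|\la|>\pi/\Delta\}$ is $o(\Delta^\beta)$ for $f_0$ and at least $c\Delta^\beta$ for $f_1$. This norm is invariant under signs and shifts, so $\dist_2(f_0,f_1/\norm{f_1}_2)\ge c\Delta^\beta$. Any estimator errs by at least half of this, with probability at least $1/2$, for one of the two kernels.

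\step{Step 2. The hypotheses.} Let $\phi$ be a Meyer scaling function \cite{Mey}. This is a real Schwartz function with compactly supported Fourier transform and orthonormal integer translates. Let $\chi$ be smooth, equal to $1$ on $[-1/2,1/2]$ and supported by $[-1,1]$. Put $\phi_T=\phi\,\chi(\cdot/T)$, $\ell=\lfloor L\rfloor=o(T)$ and $\epsilon=c_0T^{-1/\al}$, where $c_0\le1$ is chosen in Step 4. For signs $\theta=(\theta_k)_{\ell<k\le2\ell}$ define
\[
\mu_\theta=\delta_0+\epsilon\sum_{k=\ell+1}^{2\ell}\theta_k(\delta_k-\delta_{-k}),\qquad f_\theta=\phi_T*\mu_\theta+\psi,
\]
where $\delta_k$ is the unit mass at $k$ and
\[
\psi(t)=\sum_{j\ge1}s_j^{-a'}\chi\Big(\frac{t-s_j}{20T}\Big)\cos\la_jt,\qquad s_j=jT^4,\quad\la_j=\frac{\pi j}{4T},\quad a'=a+r+2.
\]
The remote part $\psi$ adds a very small noise at all frequencies, which hides the truncation errors below.

The terms of $\psi$ have disjoint supports, and $\la_j\le s_j$. Also, $\epsilon\le L^{-a}$ and $\phi$ decays rapidly. Hence the derivatives of $f_\theta$ up to order $r+1$ are bounded by $Cw$. Let $p_\theta=\phi*(\mu_\theta-\delta_0)$. Then $\norm{p_\theta}_2=\epsilon\sqrt{2\ell}\asymp\rho$, $\norm{\phi+p_\theta}_2^2=1+2\ell\epsilon^2$ and $\norm\psi_2^2\le CT^{1-8a'}=o(\rho^2)$. So $f_\theta\in\F(\beta,a,B_0)$ for a large $B_0$, and, uniformly in $\theta$,
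\begin{equation}\label{eq:gtheta}
g_\theta:=f_\theta/\norm{f_\theta}_2=\phi+p_\theta+o(\rho)\quad\text{in }L^2.
\end{equation}

\step{Step 3. A Cameron--Martin bound.} We use the random measure $S$ and the seminorm $|\cdot|_f$ of Lemma \ref{L:TV}, and the number $q$, the intervals $I_l$ and the sequence $(b_l)$ of Lemma \ref{L:samp}. For sets $A$ of measure $|A|\ge1/q$,
\begin{equation}\label{eq:invS}
\E\,S(A)^{-1}=\int_0^\infty\exp\big(-|A|(2v)^{\al/2}\big)dv\le C.
\end{equation}
Fix $\theta$. We claim that for large $n$ there are a deterministic sequence $(\bar c_l)$ with $\sum_l\bar c_l^2\le4$ and a random variable $\Xi\ge0$ with $\E\,\Xi\le1$ such that
\begin{equation}\label{eq:CM}
|\phi_T(\cdot-\tau)|_{f_\theta}^2\le2\sum_l\frac{\bar c_{l-i}^2}{S(I_l)}+\Xi\qquad\text{whenever }\tau\in I_i,\ |\tau|\le4T.
\end{equation}
In this step $N$ is an arbitrary positive integer, and constants may depend on it.

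The trigonometric polynomial $\hat\mu_\theta$ has real part $1$, and its $N$-th derivative is $O(T^{2N})$. Hence $1/\hat\mu_\theta$ is bounded by $1$, and its $N$-th derivative is $O(T^{2N})$ too. So $\mu_\theta$ has a convolution inverse $\sum_{k\in\Z}d_k\delta_k$ with $\sum_kd_k^2\le1$ and $|d_k|\le C(T^2/|k|)^N$. Apply Lemma \ref{L:samp} to the measure $\sum_kd_k\delta_{k+\tau}$, with $\pi_l=S(\cdot\cap I_l)/S(I_l)$. We get
\[
\phi(\cdot-\tau)=\phi*\mu_\theta*\sum_lc_l\pi_l,\qquad|c_l|\le\bar c_{l-i},\qquad\bar c_l:=\sum_kb_{l-qk}|d_k|.
\]
Young's inequality gives $\sum_l\bar c_l^2\le4$. Moreover, $\sum_l|c_l|\le CT^2$ and $\sum_{|l|>qT^3}|c_l|\le CT^{-N}$.

Let $v=\sum_{|l|\le qT^3}c_l\ind{I_l}/S(I_l)$, so that $\norm v_{L^2(S)}^2\le\sum_l\bar c_{l-i}^2/S(I_l)$. If $t\in[0,T]$ and $v(s)\ne0$, then $\psi(t-s)=0$. Therefore
\[
\phi_T(t-\tau)=\int f_\theta(t-s)v(s)\,S(ds)+y(t),\quad t\in[0,T],\qquad y:=\phi_T(\cdot-\tau)-\phi_T*\mu_\theta*\sum_{|l|\le qT^3}c_l\pi_l.
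\]
Each derivative of $\phi-\phi_T$ is uniformly $O(T^{-N})$, and $\mu_\theta$ has total variation at most $CT$. So each derivative of $y$ is uniformly $O(T^{-N})$, with a deterministic constant. Expanding $y\,\chi(\cdot/2T)$ in a sine series on $[-2T,2T]$ gives
\[
y(t)=\sum_{j\ge1}y_j\sin\la_j(t+2T),\quad t\in[0,T],\qquad|y_j|\le C(jT)^{-N}.
\]

Put $J_j=[-s_j,-s_j+8T]$ and $e_j(s)=(\cos\la_js,\sin\la_js)^\top$. For $t\in[0,T]$ and $s\in J_j$ we have $f_\theta(t-s)=s_j^{-a'}e_j(t)^\top e_j(s)$. Let $E_j$ and $E_j'$ be the parts of $J_j$ where $\la_js$ lies, modulo $2\pi$, in $[0,\pi/8]$ and in $[\pi/2,5\pi/8]$, respectively. Each has measure $T/2$. For any unit vector $\zeta$, $|\zeta^\top e_j|\ge\sin(3\pi/16)$ on at least one of them. So the matrix $G_j=\int_{J_j}e_je_j^\top dS$ has smallest eigenvalue at least $c\min\{S(E_j),S(E_j')\}$. The function $s_j^{a'}\zeta^\top G_j^{-1}e_j\ind{J_j}$ represents $\zeta^\top e_j$ in the definition of $|\cdot|_{f_\theta}$, and its squared norm is $s_j^{2a'}\zeta^\top G_j^{-1}\zeta$. It follows that
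\[
|y|_{f_\theta}\le C\sum_{j\ge1}(jT)^{-N}s_j^{a'}\big(S(E_j)^{-1}+S(E_j')^{-1}\big)^{1/2}.
\]
Take $N>4a'+1$, and let $\Xi$ be twice the square of the right-hand side. By \eqref{eq:invS} and Minkowski's inequality, $\E\,\Xi\to0$. This proves \eqref{eq:CM}.

\step{Step 4. Neighbouring hypotheses are close in total variation.} Let $\theta'$ differ from $\theta$ only in the coordinate $k$. Then $h=f_{\theta'}-f_\theta=\pm2\epsilon(\phi_T(\cdot-k)-\phi_T(\cdot+k))$, and $h(\cdot-s)$ vanishes on $[0,T]$ unless $|s|\le3T$. By \eqref{eq:CM},
\[
\mathcal I:=\int|h(\cdot-s)|_{f_\theta}^2S(ds)\le C\epsilon^2\sum_{|i|\le3qT+1}S(I_i)\Big(\Xi+\sum_l\frac{\bar c_{l-i-qk}^2+\bar c_{l-i+qk}^2}{S(I_l)}\Big).
\]
By scaling, there is a constant $C_2$ such that the event $\mathcal G=\{S([-4T,4T])\le z\}$, $z=C_2T^{2/\al}$, has probability at least $7/8$. We have $\E\min\{S(I_i),z\}\le2z\,\E(1-e^{-S(I_i)/z})\le Cz^{1-\al/2}$. By independence and \eqref{eq:invS}, $\E[\ind{\mathcal G}S(I_i)/S(I_l)]\le Cz^{1-\al/2}$ for $l\ne i$. For $l=i$ this is trivial. Hence
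\[
\E[\ind{\mathcal G}\,\mathcal I]\le C\epsilon^2\big(z+Tz^{1-\al/2}\big)\le Cc_0^2.
\]
By Lemma \ref{L:TV}, the total variation distance between $P_{f_\theta}$ and $P_{f_{\theta'}}$ is at most $1/8+Cc_0$. Fix $c_0$ so that this is at most $1/4$.

\step{Step 5. Separation.} Let $\Ham$ be the Hamming distance. For any $\theta,\theta'$ we claim that
\begin{equation}\label{eq:sep}
\dist_2(g_\theta,g_{\theta'})\ge\epsilon\sqrt{8\Ham(\theta,\theta')}-o(\rho).
\end{equation}
By \eqref{eq:gtheta}, we may replace the two functions by $\phi+p_\theta$ and $\phi+p_{\theta'}$, which are at distance $O(\rho)$. Only signs $\sigma$ and shifts $\tau$ with $\norm{\phi-\sigma\phi(\cdot+\tau)}_2\le C\rho$ then matter. This forces $\sigma=1$ and $|\tau|\le C\rho$. Since $p_{\theta'}$ is band-limited, such a shift changes it by $O(\rho^2)$ in $L^2$. Now project onto the span of $\phi(\cdot-k)$, $\ell<|k|\le2\ell$. The projection of $\phi-\phi(\cdot+\tau)$ is $o(\rho)$ because $\phi$ decays rapidly. The function $p_\theta-p_{\theta'}$ is unchanged and has norm $\epsilon\sqrt{8\Ham(\theta,\theta')}$. This proves \eqref{eq:sep}.

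We finish with Assouad's argument, cf.\ \cite[Chapter 2]{Tsy}. Given $g_n$, let $\tilde\theta$ minimize $\dist_2(g_n,g_\theta)$ over $\theta$. If $\theta$ is uniformly distributed, Step 4 shows that each coordinate of $\tilde\theta$ is wrong with probability at least $3/8$. So for some $\theta$ we have $\E\Ham(\tilde\theta,\theta)\ge3\ell/8$. As $\Ham\le\ell$, the event $\Ham(\tilde\theta,\theta)\ge\ell/8$ has probability at least $1/4$. On this event, \eqref{eq:sep} gives $2\dist_2(g_n,g_\theta)\ge\epsilon\sqrt\ell-o(\rho)\ge c\rho$.
\end{proof}

\section*{Appendix B: Auxiliary statements}

The first lemma uses the notation of Section \ref{sect.Est2}.

\begin{lemma}\label{L:peaks}
Let $\Lambda$ be $S\al S$, $f\in\F$, $\norm f_\infty=1$, and let \eqref{eq:balance} hold. There are random variables $x_1\ge\dots\ge x_K>0$, $\eps_i=\pm1$, $u_i^\circ$ and $\xi_i(k)\ge0$, $i\le K$, $k\in\Z$, with the following properties.
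\begin{enumerate}[(a)]
\item $1/x_{2m-1}=O_P(L^{-a})$, and w.h.p.\ $1/x_K\le(4K)^{1/\al}L^{-a}$.
\item $P(\xi_i(k)>z\text{ for all }i\in I)\le(Cz^{-\al/2})^{|I|}$ for all $k$, $z>0$ and $I\subset\{1,\dots,K\}$.
\item W.h.p., for all $i\le K$ we have $|u_i^\circ|\le R$ and
\begin{equation}\label{eq:peak}
|\eps_iY_i(t+u_i^\circ)-f(t)|\le C\rho w(t)+C\,\frac{1+\xi_i(k)}{x_i},\qquad|k|\le L+1,\ |t-k|\le2R+2.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Up to a constant factor, which does not affect $Y_i$, we have the series representation
\[
X(t)=\sum\eps\,x\,f(t-\tau),\quad t\in\Delta\Z,
\]
see \cite[Chapter 3]{ST}. The sum runs over the points $(\tau,x)$ of a Poisson process on $\R\times(0,\infty)$ with intensity $\al x^{-1-\al}d\tau\,dx$, marked by independent symmetric signs $\eps$. Since $a\al>1$, the variable $V_0=\sum x^2w(\tau)^2$ is finite and $\al/2$-stable. By \eqref{eq:balance}, $n\le T^C$. The interpolant of any function at $t$ is bounded by $C$ times its largest modulus at grid points within distance $1$ of $t$. By Taylor's formula, (F2) and \eqref{eq:balance}, the interpolant of $f(\cdot-\tau)$ differs from $f(t-\tau)$ by at most $C\rho w(t-\tau)$.

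\step{Step 1. Big points.} Put
\[
\kappa=\tfrac14\big(1-\tfrac1{a\al}\big),\qquad D=LT^\kappa=T^{1-3\kappa},\qquad y=T^{(1-\kappa)/\al}.
\]
A point with $\tau\in[0,T]$ is \emph{big} if $x>y$ and \emph{small} otherwise. The number of big points is Poisson with mean $T^\kappa$, their epochs are uniform, and $T^{2\kappa}D/T\to0$. So w.h.p.\ there are at most $2T^\kappa$ of them, their sizes are at most $KT^{1/\al}$, and their epochs are more than $2D$ away from each other and from $T/4$ and $3T/4$.

Label the points with epoch in $[T/4,3T/4]$ by decreasing size as $(\tau_i,x_i,\eps_i)$. Then $x_i=(T/(2\Gamma_i))^{1/\al}$, where $\Gamma_i$ are the arrival times of a unit rate Poisson process. W.h.p.\ $\Gamma_{K+1}\le2K$ and $\Gamma_{i+1}-\Gamma_i\ge K^{-2}$ for all $i\le K$. As $T^{1/\al}=L^a$, this proves (a). It also shows that w.h.p.\ the first $K+1$ of these points are big and
\begin{equation}\label{eq:gap}
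x_i-x_{i+1}\ge T^{1/\al-o(1)},\quad i\le K.
\end{equation}

\step{Step 2. Nearby small points.} Let $N_i(t)$ be the part of the series over the small points with $|\tau-\tau_i|\le D$. Put
\[
\xi_i(k)=\max\{|N_i(t)|:t\in\Delta\Z,\ |t-\tau_i-k|\le2R+3\}.
\]
Set $\xi_i(k)=0$ instead if $x_K\le y$ or if the big points are not separated as in Step 1. Given the big points, the variables $\xi_1(k),\dots,\xi_K(k)$ are independent, because they depend on the small points in disjoint intervals.

Let $V$ be the sum of $x^2w(\tau_i+k-\tau)^2$ over the small points. Given all epochs and sizes, $N_i$ is a Rademacher series. By \eqref{eq:hold}, on the range defining $\xi_i(k)$ its variance is at most $CV$, and its increments have variance at most $CV|t-s|^{2\gamma}$. Dudley's entropy bound \cite[Chapter 11]{LT} shows that the conditional mean of $\xi_i(k)$ is at most $C\sqrt V$. Given the big points, $V$ is stochastically dominated by $V_0$, and $\E V_0^{\al/4}<\infty$. Hence $\E[\xi_i(k)^{\al/2}\mid\text{big points}]\le C$, which proves (b).

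\step{Step 3. The remaining noise.} Let $t$ range over the grid points in $[T/8,7T/8]$. The sum $N(t)$ over all small points satisfies
\[
\E e^{\pm N(t)/y}\le\exp\int_\R\int_0^y\Big(\cosh\frac{xf(s)}y-1\Big)\al x^{-1-\al}dx\,ds\le\exp(Cy^{-\al})\le C.
\]
So w.h.p.\ $|N(t)|\le y\log^2T$ for all such $t$. Next, by scaling, simultaneously for all $t$,
\[
\sum_{|\tau-t|\ge D/2}x^2f(t-\tau)^2\le C\Big(\frac TD\Big)^{2a}\sum\frac{x^2}{(T+|\tau|)^{2a}}=O_P\big(T^{2/\al}D^{-2a}\big)=O_P(T^{-2a\kappa}).
\]
Apply Hoeffding's inequality to the signs, and take a union bound over polynomially many sums. W.h.p., all of the following parts of the series are at most $1$ in modulus: the part over $\tau\notin[0,T]$, for each $t$; and the part over $|\tau-\tau_i|>D$, for each $i\le K$ and each $t$ with $|t-\tau_i|\le D/2$. The latter bound and interpolation give
\begin{equation}\label{eq:local}
|\bar X(\tau_i+t)-\eps_ix_if(t)|\le Cx_i\rho w(t)+C(1+\xi_i(k)),\qquad|k|\le L+1,\ |t-k|\le2R+2.
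\end{equation}

\step{Step 4. Location and height of the peaks.} Let $t\in[T/4,3T/4]$. The big points at distance more than $D$ from $t$ contribute at most $CT^\kappa KT^{1/\al}D^{-a}\le CKT^\kappa\le y$ to $\bar X(t)$. By Step 3, for some $c>0$ and uniformly in $t$,
\[
\bar X(t)=\eps_jx_jf(t-\tau_j)+O(T^{1/\al-c}).
\]
Here $j$ labels the unique big point within distance $D$ of $t$, and the first term is absent if there is none.

Suppose that $|t_j^*-\tau_j|\le R$ for all $j<i$. The set over which $t_i^*$ maximizes then contains $[\tau_i-R,\tau_i+R]$, where $|\bar X|$ reaches $x_i-O(T^{1/\al-c})$. On the rest of that set,
\[
|\bar X|\le\max\{x_{i+1},\,x_i/4,\,Cx_1w(L-R)\}+O(T^{1/\al-c}),
\]
and $x_1w(L-R)\le CK$. By \eqref{eq:gap}, it follows that $|t_i^*-\tau_i|\le R$. By induction this holds for all $i\le K$.

By (b), w.h.p.\ $\max_i\xi_i(0)\le K^{4/\al}$, and then $(1+\xi_i(0))/x_i\le\rho$ by (a). So \eqref{eq:local} gives
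\[
|\bar X(t_i^*)|=\max_{|t|\le R}|\bar X(\tau_i+t)|=x_i(1+O(\rho)).
\]
Dividing \eqref{eq:local} by this quantity proves (c) with $u_i^\circ=\tau_i-t_i^*$.
\end{proof}

For the next lemma, let $S$ be an independently scattered random measure on $\R$ with $\E e^{-vS(A)}=\exp(-|A|(2v)^{\al/2})$. It is the purely atomic measure of an $\al/2$-stable subordinator. For a kernel $f$ and a function $y$ on $[0,T]$, put
\[
|y|_f=\inf\Big\{\norm v_{L^2(S)}:\ y(t_k)=\int f(t_k-s)v(s)\,S(ds),\ k=1,\dots,n\Big\}\in[0,\infty].
\]

\begin{lemma}\label{L:TV}
Let $\Lambda$ be $S\al S$ and $f,h\in L^\al(\R)$. The total variation distance between $P_f$ and $P_{f+h}$ is at most
\[
\E\min\Big\{1,\ 6\Big(\int|h(\cdot-s)|_f^2\,S(ds)\Big)^{1/2}\Big\}.
\]
\end{lemma}

\begin{proof}
Define $A_f\colon L^2(S)\to\R^n$ by $A_fv=\big(\int f(t_k-s)v(s)S(ds)\big)_k$. This operator is a.s.\ bounded. Comparing characteristic functions shows that $P_f$ is the mixture over $S$ of the Gaussian laws $N(0,A_fA_f^*)$. So it suffices to bound the distance for fixed $S$.

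Let $\varkappa^2$ be the integral in the statement. We may assume $\varkappa\le1/6$. Then the range of $A_h$ lies in that of $A_f$. Put $H=A_f^+A_h$, where $A_f^+$ is the Moore--Penrose inverse, so that $A_{f+h}=A_f(I+H)$. Computing in the orthonormal basis given by the atoms of $S$, we see that $H$ has Hilbert--Schmidt norm $\varkappa$. Let $\Pi$ be the orthogonal projection onto the finite-dimensional space $(\ker A_f)^\perp$. The two Gaussian laws are the images under $A_f$ of centred Gaussian laws on this space with covariances $I$ and $\Pi(I+H)(I+H)^*\Pi$. The eigenvalues $1+\mu_i$ of the latter satisfy $\sum\mu_i^2\le(2\varkappa+\varkappa^2)^2\le9\varkappa^2\le1/4$. The Kullback--Leibler divergence is therefore $\frac12\sum(\mu_i-\log(1+\mu_i))\le\frac92\varkappa^2$. Pinsker's inequality bounds the total variation distance by $3\varkappa/2$.
\end{proof}

The last lemma is a version of the iterative method for irregular sampling due to Feichtinger and Gr\"ochenig \cite{FG}.

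\begin{lemma}\label{L:samp}
Let $\phi$ be a real Schwartz function with compactly supported Fourier transform. There are a positive integer $q$ and a rapidly decreasing sequence $(b_l)_{l\in\Z}$ with $b_l\ge0$ and $\sum_lb_l\le2$ such that the following holds. Let $I_l=[l/q,(l+1)/q)$, and let $\pi_l$ be any probability measures on $I_l$. For every finite signed measure $\mu$ there are real numbers $c_l$ with
\[
\phi*\mu=\phi*\sum_lc_l\pi_l,\qquad|c_l|\le\sum_jb_{l-j}\,|\mu|(I_j).
\]
\end{lemma}

\begin{proof}
Choose a real Schwartz function $\omega$ with $\omega*\phi=\phi$, and take $q\ge2\norm{\omega'}_1$. Put $\mathcal P\mu=\sum_l\mu(I_l)\pi_l$, and let $\mathcal U\mu$ be the measure with density $\omega*(\mu-\mathcal P\mu)$. Then $\phi*\mu=\phi*\mathcal P\mu+\phi*\mathcal U\mu$. The density of $\mathcal U\mu$ at $t$ equals
\[
\sum_j\int_{I_j}\int_{I_j}\big(\omega(t-s)-\omega(t-s')\big)\pi_j(ds')\,\mu(ds).
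\]
Hence $|\mathcal U\mu|(I_l)\le\sum_je_{l-j}|\mu|(I_j)$, where $e_l=\int_{I_l}\int_{I_0}|\omega'(t-s)|\,ds\,dt$. The sequence $e$ decreases rapidly and has sum $\norm{\omega'}_1/q\le1/2$. Iteration gives the assertion with $c_l=\sum_{i\ge0}(\mathcal U^i\mu)(I_l)$ and $b=\sum_{i\ge0}e^{*i}$. The sequence $b$ decreases rapidly because its Fourier series $1/(1-\hat e)$ is smooth.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACD} B.~Andrews, M.~Calder and R.~A.~Davis. Maximum likelihood estimation for $\al$-stable autoregressive processes. \emph{Ann. Statist.}, 37:1946--1982, 2009.
\bibitem{BKLM} A.~Basu, P.~K.~Kothari, Y.~P.~Liu and R.~Meka. Sparsifying sums of positive semidefinite matrices. arXiv:2508.08169, 2025.
\bibitem{BFK} P.~J.~Brockwell, V.~Ferrazzano and C.~Kl\"uppelberg. High-frequency sampling and kernel estimation for continuous-time moving average processes. \emph{J. Time Series Anal.}, 34:385--404, 2013.
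\bibitem{EMOS} S.~Engelke, A.~Malinowski, M.~Oesting and M.~Schlather. Representations of max-stable processes based on single extreme events. arXiv:1209.2303, 2012.
\bibitem{FG} H.~G.~Feichtinger and K.~Gr\"ochenig. Iterative reconstruction of multivariate band-limited functions from irregular sampling values. \emph{SIAM J. Math. Anal.}, 23:244--261, 1992.
\bibitem{GLR} C.~Gouri\'eroux, Y.~Lu and C.~Y.~Robert. The causal-noncausal tail processes. arXiv:2506.04046, 2025.
\bibitem{KSS} J.~Kampf, G.~Shevchenko and E.~Spodarev. Nonparametric estimation of the kernel function of symmetric stable moving average random functions. \emph{Ann. Inst. Statist. Math.}, 73:337--367, 2021. Numbering refers to arXiv:1706.06289.
\bibitem{Kan} M.~Kanter. The $L^p$ norm of sums of translates of a function. \emph{Trans. Amer. Math. Soc.}, 179:35--47, 1973.
\bibitem{KM} C.~Kl\"uppelberg and T.~Mikosch. Spectral estimates and stable processes. \emph{Stochastic Process. Appl.}, 47:323--344, 1993.
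\bibitem{LaPe} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{LT} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{LP} M.~M.~Ljungdahl and M.~Podolskij. Multi-dimensional parameter estimation of heavy-tailed moving averages. arXiv:2007.15301, 2020.
\bibitem{Mei} T.~Meinguet. Maxima of moving maxima of continuous functions. arXiv:1003.4130, 2010.
\bibitem{Mey} Y.~Meyer. \emph{Wavelets and Operators}. Cambridge University Press, 1992.
\bibitem{Press} S.~J.~Press. Estimation in univariate and multivariate stable distributions. \emph{J. Amer. Statist. Assoc.}, 67:842--846, 1972.
\bibitem{Roo} H.~Rootz\'en. Extremes of moving averages of stable processes. \emph{Ann. Probab.}, 6:847--869, 1978.
\bibitem{Ros} J.~Rosi\'nski. On uniqueness of the spectral representation of stable processes. \emph{J. Theoret. Probab.}, 7:615--634, 1994.
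\bibitem{ST} G.~Samorodnitsky and M.~S.~Taqqu. \emph{Stable Non-Gaussian Random Processes}. Chapman \& Hall, 1994.
\bibitem{Tsy} A.~B.~Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\end{thebibliography}
\end{document}
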